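\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bI}{{\mathbf I}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bbR}{\mathbb{R}}
\DeclareMathOperator{\Exp}{{\mathbb E}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}

\begin{document}
\title{A Short Proof of the Sum Capacity of $K$ User Gaussian Degraded Interference Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the formula of Jose and Vishwanath for the sum capacity of $K$-user Gaussian degraded interference channels. The converse rests on Fano's inequality and the data processing inequality for divergence. The idea is to compare each user's rate directly with its rate under successive interference cancellation. The excess is at most the difference of two consecutive terms in a sequence of divergences from Gaussian laws, so the excesses cancel when they are added. The proof needs no auxiliary receiver, correlated noise, single-letter bound, optimization over inputs or entropy power inequality.
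\end{abstract}

\section{Introduction}
Exact capacity results for Gaussian interference channels are scarce, particularly beyond two users. Degraded channels, whose gain matrices have rank one, are among the few fully connected families for which the sum capacity is known at every signal to noise ratio (SNR). The two-user case goes back to \cite{Sato,Sason}. Jose and Vishwanath \cite{JV} settled the $K$-user case by showing that successive interference cancellation (SIC) is optimal. The difficulty in their theorem lies in the converse.

The known converses are of three types. Those of the \emph{genie-aided type} extend Kramer's two-user bound \cite{Kramer}. The original proof \cite{JV} builds a multiple-antenna receiver that decodes every message, constructs its channel matrix recursively, and evaluates a determinant by triangularization. Tuninetti \cite{Tuninetti} instead derives a single-letter outer bound, maximizes it with Gaussian inputs, and evaluates it for a suitably correlated noise. The \emph{single-letter type} is due to Farsani \cite{Farsani} (see also \cite{FK}), who characterizes the sum capacity of general degraded networks as a maximum over input distributions. The closed form then requires a separate proof that Gaussian inputs attain this maximum. The \emph{broadcast type}, also in \cite{Tuninetti}, follows \cite{Sato} in letting the transmitters cooperate. It is brief, but it imports the converse for the Gaussian broadcast channel, which Bergmans \cite{Bergmans} proved with the entropy power inequality. It also needs a further step to bound the sum rate (Remark~\ref{rem:bc}).

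In this paper, our goal is a converse that avoids these constructions. We keep track of one number per user, namely how far its received signal is from Gaussian after the earlier users have been removed. Fano's inequality and one data processing step bound each rate by its SIC rate plus the difference of two consecutive such numbers. Adding the $K$ bounds ends the proof.

The ingredients are not new. Conditioning on the messages of weaker receivers is the usual first step for degraded channels \cite{Bergmans,Farsani}. Lemma~\ref{lem:mono} is a form of the worst additive noise lemma \cite{Ihara,DC}, which is a familiar tool in interference channel converses \cite{AV}. Closest to our argument is the work of Rioul \cite[Lemma~4]{Rioul}, who uses the same data processing step in place of the entropy power inequality to treat the corner points of two-user channels. What we add is the telescoping of this step along the $K$ nested partial sums of the inputs. To our knowledge, the theorem has not been proved in this way before.

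Section~\ref{sec:model} fixes the model, and Section~\ref{sec:lemma} proves the one lemma that is needed. Section~\ref{sec:capacity} proves both directions of the theorem, and Section~\ref{sec:conclude} closes the paper.

\section{System Model}
\label{sec:model}
The channel has $K$ transmitter-receiver pairs and the real gain matrix $\bH=\ba\bb^*$. Over a block of $n$ channel uses, receiver $i$ observes
\[
Y_i=a_i\sum_{j=1}^K b_jX_j+Z_i\in\bbR^n,
\]
where $Z_i\sim\calN(0,N\bI)$ is independent of the messages and $N>0$. The users are labeled so that $a_1^2\le\cdots\le a_K^2$. Gains may be negative or zero.

The messages $W_j$ are independent, and $W_j$ is uniform on a set of size $\lceil 2^{nR_j}\rceil$. The codeword $X_j\in\bbR^n$ is a function of $W_j$ with $\Exp\|X_j\|^2\le nP$, where $P>0$. A tuple $(R_1,\ldots,R_K)$ is achievable if there are codes for which, as $n\to\infty$, every receiver $i$ recovers $W_i$ with error probability tending to zero. The sum capacity $C_\Sigma$ is the supremum of $\sum_iR_i$ over achievable tuples.

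For $1\le i\le K$, put
\begin{gather}
S_i=\sum_{j=i}^Kb_jX_j,\qquad Q_i=P\sum_{j=i}^Kb_j^2,\nonumber\\
r_i=\frac12\log\frac{a_i^2Q_i+N}{a_i^2Q_{i+1}+N},\label{eq:ri}
\end{gather}
with $S_{K+1}=0$ and $Q_{K+1}=0$. The $r_i$ are the SIC rates.

\subsection{Notation}
Logarithms are to base 2, $\bb^*$ is the transpose of $\bb$, and $\bI$ is the $n\times n$ identity. We write $\Var(S)=\Exp\|S-\Exp S\|^2$, $h(\cdot)$ for differential entropy, and $D(U\|V)$ for the divergence between the laws of $U$ and $V$. The vectors $Z$ and $Z'$ are $\calN(0,N\bI)$, independent of each other and of everything else. The data processing inequality states that $D(U\|V)$ does not increase when the same random map is applied to $U$ and to $V$ \cite{PW}.

\section{Bound on Non-Gaussianness of Degraded Signals}
\label{sec:lemma}
The following lemma says that a signal observed in Gaussian noise is closer to Gaussian when its gain is smaller.

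\begin{lem}
\label{lem:mono}
Let $S$ take finitely many values in $\bbR^n$, with $\Var(S)\le nQ$. For real $a$, define
\[
\Delta(a)=\frac n2\log\bigl(2\pi e(a^2Q+N)\bigr)-h(aS+Z).
\]
Then $0\le\Delta(\alpha)\le\Delta(a)$ whenever $\alpha^2\le a^2$.
\end{lem}

\begin{IEEEproof}
Adding a constant vector to $S$ does not change $\Delta$. Center $S$ and then shift it by a vector of squared length $nQ-\Var(S)$, so that $\Exp\|S\|^2=nQ$.

Let $G\sim\calN(0,Q\bI)$, and let $\phi$ be the density of $aG+Z$, whose law is $\calN(0,(a^2Q+N)\bI)$. Since $\Exp\|aS+Z\|^2=n(a^2Q+N)$, the first term of $\Delta(a)$ equals $-\Exp\log\phi(aS+Z)$. Hence, for every $a$,
\[
\Delta(a)=D(aS+Z\,\|\,aG+Z)\ge0.
\]
Write $\alpha=\rho a$ with $|\rho|\le1$. The random map $y\mapsto\rho y+\sqrt{1-\rho^2}\,Z'$ takes the law of $aS+Z$ to that of $\alpha S+Z$, and the law of $aG+Z$ to that of $\alpha G+Z$. Data processing gives $\Delta(\alpha)\le\Delta(a)$.
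\end{IEEEproof}

\section{Sum Capacity of $K$-user Degraded Interference Channels}
\label{sec:capacity}
We show that $C_\Sigma=\sum_ir_i$, and then put this sum in the form given in \cite{JV}.

\subsection{Achievability}
The scheme is that of \cite{JV}, and we include the standard analysis for completeness. It uses Shannon's random coding theorem \cite[Sec.~9.1]{CT}: on a channel with gain $g$ and white Gaussian noise of variance $v$, a codebook of rate $R<\frac12\log(1+g^2p/v)$ with i.i.d.\ $\calN(0,p)$ entries has vanishing error probability, averaged over the codebook.

Fix $0<p<P$, and let $Q_i'$ and $r_i'$ denote $Q_i$ and $r_i$ with $p$ in place of $P$. Take $R_i<r_i'$, or $R_i=0$ if $r_i'=0$, in which case there is one codeword and nothing to decode. Draw all codebooks independently with i.i.d.\ $\calN(0,p)$ entries. Receiver $k$ decodes and subtracts users $1,\ldots,k$ in turn. If its first $i-1$ decisions are correct, it is left with $a_kb_iX_i+(a_kS_{i+1}+Z_k)$. Over the random codebooks, the term in parentheses is white Gaussian noise independent of $W_i$ and of codebook $i$. As $k\ge i$, the SNR is
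\[
\frac{a_k^2b_i^2p}{a_k^2Q_{i+1}'+N}\ge\frac{a_i^2b_i^2p}{a_i^2Q_{i+1}'+N}=2^{2r_i'}-1.
\]
A union bound over the pairs $i\le k$ shows that the average error probability vanishes.

To meet the power constraint, a transmitter sends zero whenever its codeword has energy above $nP$. This event has vanishing probability by the law of large numbers. Some choice of codebooks is at least as good as the average. Letting $R_i\to r_i'$ and $p\to P$ gives $C_\Sigma\ge\sum_ir_i$.

\subsection{Outer Bound}
Consider any code whose error probabilities are at most $\epsilon<1$. The inputs are independent, so their variances add and $\Var(S_i)\le nQ_i$. Let $\Delta_i$ be the function of Lemma~\ref{lem:mono} for the pair $(S_i,Q_i)$, and note that $\Delta_{K+1}\equiv0$. Put $\delta_i=\Delta_i(a_i)$ for $i\le K$, and $\delta_{K+1}=0$. Then
\begin{align}
(1-\epsilon)nR_i-1&\le I(W_i;Y_i\mid W_1,\ldots,W_{i-1})\nonumber\\
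&=h(a_iS_i+Z)-h(a_iS_{i+1}+Z)\nonumber\\
&=nr_i-\Delta_i(a_i)+\Delta_{i+1}(a_i)\nonumber\\
&\le nr_i-\delta_i+\delta_{i+1}.\label{eq:key}
\end{align}
The first line is Fano's inequality, together with the independence of the messages. The second removes the known codewords, which are independent of the remaining ones. The third is the definition of $\Delta_i$, $\Delta_{i+1}$ and $r_i$. The last is Lemma~\ref{lem:mono} with $a_i^2\le a_{i+1}^2$ when $i<K$, and is an equality when $i=K$.

Adding (\ref{eq:key}) over $i$, the $\delta$ terms telescope to $-\delta_1\le0$. Thus
\[
(1-\epsilon)\sum_{i=1}^KR_i\le\sum_{i=1}^Kr_i+\frac Kn.
\]
Letting $n\to\infty$ and $\epsilon\to0$ gives $C_\Sigma\le\sum_ir_i$.

\subsection{Sum Capacity}
Set $a_0=0$. Since $a_K^2Q_{K+1}=0=a_0^2Q_1$, the denominators in (\ref{eq:ri}) have product $\prod_{i=1}^K(a_{i-1}^2Q_i+N)$. Therefore
\[
C_\Sigma=\sum_{i=1}^Kr_i=\frac12\sum_{i=1}^K\log\frac{a_i^2Q_i+N}{a_{i-1}^2Q_i+N},
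\]
and we have proved the following.

\begin{thm}[Jose and Vishwanath \cite{JV}]
\label{thm:main}
For all $\ba,\bb\in\bbR^K$ with $a_1^2\le\cdots\le a_K^2$, and with $a_0=0$, the Gaussian interference channel with gain matrix $\ba\bb^*$, power $P$ and noise variance $N$ has sum capacity
\[
C_\Sigma=\frac12\sum_{i=1}^K\log\left(1+\frac{(a_i^2-a_{i-1}^2)P\sum_{j=i}^Kb_j^2}{a_{i-1}^2P\sum_{j=i}^Kb_j^2+N}\right).
\]
\end{thm}

\begin{rem}
Inequality (\ref{eq:key}) also explains why SIC is optimal. Up to the Fano terms, user $i$ can exceed $r_i$ by at most $\delta_{i+1}/n$, the non-Gaussianness per symbol of the later users' signal at receiver $i+1$. Summing (\ref{eq:key}) over those later users shows that together they fall short of their SIC rates by at least the same amount.
\end{rem}

\begin{rem}
\label{rem:bc}
The broadcast argument in \cite{Tuninetti} evaluates the broadcast region at the power split $(b_1^2P,\ldots,b_K^2P)$. This shows that $(r_1,\ldots,r_K)$ lies on the boundary of that region. However, the region is a union over all splits, and other splits can have a larger sum rate. For $\ba=(1,2)$, $\bb=(1,1)$ and $P=N=1$, it contains the pair $(0,\frac12\log9)$, whereas $C_\Sigma=\frac12\log\frac{15}2$. The individual power constraints must therefore enter as well. In our proof they do so through the $K$ bounds $\Var(S_i)\le nQ_i$.
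\end{rem}

\section{Conclusion}
\label{sec:conclude}
We have derived the sum capacity of $K$-user Gaussian degraded interference channels with a converse made of Fano's inequality, one data processing step and a telescoping sum. The argument works directly with codewords of length $n$ and treats all gains, including zero and tied ones, in the same way.

\end{document}
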